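\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MT}{\mathcal{M}_{\mathrm{Top}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\AQ}{\mathrm{AQ}}
\newcommand{\TAQ}{\mathcal{AQ}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Map}{Map}
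\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Realization spaces without simple connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biedermann, Raptis and Stelzer decomposed the moduli space of realizations of a
simply-connected unstable coalgebra into a tower governed by Andr\'e--Quillen
cohomology. We continue their tower transfinitely and prove that it converges to
the realization space for every unstable coalgebra. The continuation is needed
even for the existence problem: over every prime field there is a
finite-dimensional unstable coalgebra which passes all stages of the original
tower and is not the homology of a space. In particular, we exhibit a
graded-commutative $\Q$-algebra of dimension $11$ which is not a rational
cohomology ring.
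\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\F$ be a prime field and $C$ an unstable coalgebra over $\F$. A realization
of $C$ is a space whose homology with coefficients in $\F$ is isomorphic to $C$.
The realizations and the homology equivalences between them form a category,
whose classifying space $\MT(C)$ is the realization space of $C$. This paper
decomposes $\MT(C)$ into a tower with no hypothesis on $C$. The result is an
obstruction theory that is complete for all unstable coalgebras. We also show
that the known obstruction theory is not complete in this generality.

\medskip

The problem was posed by Steenrod \cite{St}. Over $\Q$, every simply-connected
coalgebra is realizable by the work of Quillen \cite{Q}; see also Sullivan
\cite{Su}. In positive characteristic, Blanc \cite{Bl} constructed obstructions
to realizability in Andr\'e--Quillen cohomology, after Bousfield \cite{Bo89} had
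treated the realization of maps. Biedermann, Raptis and Stelzer \cite{BRS},
following the method of Blanc, Dwyer and Goerss \cite{BDG}, refined these
obstructions to a tower of moduli spaces $\M_n(C)$ of potential $n$-stages. It
starts with $B\mathrm{Aut}(C)$, its layers are Andr\'e--Quillen cohomology spaces
of $C$, and its limit $\M_\infty(C)$ is the moduli space of certain cosimplicial
spaces called $\infty$-stages. Their main theorem asserts that
\[ \MT(C)\simeq\M_\infty(C)\simeq\holim_n\M_n(C), \]
provided that the homology spectral sequence of every $\infty$-stage converges
strongly. This holds when $C$ is simply-connected. Balderrama and Pstr\k{a}gowski
\cite{BP1,BP2} have recently developed a general theory of towers of this kind,
again indexed by the natural numbers.

The convergence hypothesis is a serious restriction, since it fails as soon as
$C$ has a realization that is bad in the sense of Bousfield and Kan. The space
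$S^1\vee S^1$ is bad over $\F_p$ by Bousfield \cite{Bo92} and over $\Q$ by Ivanov
and Mikhailov \cite{IM}. Golub \cite{Go} proved that $S^1\vee Y$ is $\Q$-bad for
every connected $Y$ that is not rationally acyclic. These results show that
totalization can produce the wrong space. They do not say whether an
$\infty$-stage guarantees the existence of \emph{some} realization, nor how to
describe $\MT(C)$ in general. We answer both questions.

\medskip

To state the results, write $\M_\omega(C)=\M_\infty(C)$. For each ordinal
$\alpha>\omega$ we define a moduli space $\M_\alpha(C)$ of potential
$\alpha$-stages. Together with the spaces $\M_n(C)$, these form a tower which is
continuous at limit ordinals. For $\alpha\ge\omega$, a point $\xi\in\M_\alpha(C)$
determines an $\infty$-stage $X$, a space $E(\xi)$, and a map $cE(\xi)\to X$ from
the constant cosimplicial space. When $\alpha=\omega$, the space $E(\xi)$ is the
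totalization of $X$.

\medskip\noindent
{\bf Theorem~\ref{main}.}
{\it Let $C$ be any unstable coalgebra. There is an ordinal $\kappa$ such that
$\MT(C)\to\M_\alpha(C)$ is a weak equivalence for all $\alpha\ge\kappa$.}
\medskip

Under the hypothesis of \cite{BRS} one can take $\kappa=\omega$. The new layers
are described by the next theorem. Let $e\colon H_*E(\xi)\to C$ be induced by
$cE(\xi)\to X$. For a section $s$ of $e$ in unstable coalgebras, let
$\overline{\TAQ}{}^{\,q}(s;M)$ be the fiber of the map of Andr\'e--Quillen spaces
$\TAQ^q_C(H_*E(\xi);M)\to\TAQ^q_C(C;M)$.

\medskip\noindent
{\bf Theorem~\ref{layers}.}
{\it For $\alpha\ge\omega$, the fiber of $\M_{\alpha+1}(C)\to\M_\alpha(C)$ over
$\xi$ is $\coprod_s\holim_n\Gamma_n(s)$. Here $s$ runs through the sections of
$e$, the space $\Gamma_0(s)$ is contractible, and there are fiber sequences}
\[ \Gamma_n(s)\to\Gamma_{n-1}(s)\to\overline{\TAQ}{}^{\,n+1}(s;C[n]),\qquad n\ge1. \]

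For the existence problem in countable dimension, countable ordinals suffice.

\medskip\noindent
{\bf Corollary~\ref{countable}.}
{\it An unstable coalgebra $C$ of at most countable dimension is realizable if
and only if $\M_\alpha(C)\neq\emptyset$ for every countable ordinal $\alpha$.}
\medskip

The new layers involve the auxiliary coalgebras $H_*E(\xi)$, which can be very
large. One might therefore hope to do without them, at least for the existence
problem and for finite-dimensional $C$. This is impossible over every prime
field.

\medskip\noindent
{\bf Theorem~\ref{rational}.}
{\it The $11$-dimensional graded $\Q$-algebra
\[ A=\Q\oplus\widetilde H^*\bigl(S^1\times\mathbb{CP}^2;\Q(\sqrt2)\bigr) \]
is not the rational cohomology ring of any space, although its dual $C$ satisfies
$\M_\infty(C)\ne\emptyset$.}

\medskip\noindent
{\bf Theorem~\ref{modp}.}
{\it For every prime $p$ there is a finite-dimensional connected unstable
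coalgebra $C$ over $\F_p$ with $\M_\infty(C)\neq\emptyset$ and
$\MT(C)=\emptyset$.}
\medskip

Thus Quillen's realization theorem is false without simple connectivity. We know
of no earlier example of either kind. Theorem~\ref{rational} conflicts with a
claim in the preprint \cite{Zh}; see Remark~\ref{zhou}.

\medskip

Several ideas in the proofs come from earlier work. When a realization $Y$ is
given, the spaces $E(\xi)$ form a variant of the long homology localization tower
of Dror and Dwyer \cite{DD}, and the transfinite iteration of an adjunction goes
back to Applegate and Tierney \cite{AT}. The point here is that the tower can be
built when no space is given, and that every sufficiently long tower comes from
one.

The examples use the formal locus of rank one local systems to which a cohomology
class lifts. Its linear approximation is given by cup products, as in Papadima
and Suciu \cite{PS}. Irrational slopes were used by Dimca, Papadima and Suciu
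\cite{DPS} to obstruct formality, and transcendence of power series is used in
\cite{IM,Go} to detect bad spaces. In our situation neither formality nor a
finite cell structure is available. We replace the first by products which force
the shape of the locus. We replace the second by an algebraicity criterion,
Proposition~\ref{algebraic}, modeled on the linking pairing of Blanchfield
\cite{Bla}. In positive characteristic we also encode functional equations by
incidence relations, in the spirit of von Staudt and Mn\"ev \cite{Mn}.

\medskip

Section~\ref{sec:cos} collects what we need from \cite{BRS} and analyzes spaces
of sections. The tower is constructed and shown to converge in
Section~\ref{sec:tower}. Section~\ref{sec:loci} treats lifting loci, and
Section~\ref{sec:examples} contains the examples. Appendix~\ref{app} proves a
statement about power series over $\F_p$ that is used in the second example.

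\section{Cosimplicial spaces and $\infty$-stages}\label{sec:cos}

Subsection~\ref{prelim} states the results that we quote. In
Subsection~\ref{sections} we decompose the space of sections of a map to an
$\infty$-stage. Subsection~\ref{fromtowers} gives a way to construct
$\infty$-stages. Homology has coefficients in $\F$ unless others are specified.

\subsection{Preliminaries}\label{prelim}

We use the terminology of \cite{BRS}. In particular, an unstable coalgebra over
$\Q$ is a non-negatively graded cocommutative coalgebra which is set-like in
degree $0$.

Cosimplicial spaces carry a simplicial model structure whose weak equivalences
are the maps inducing isomorphisms on $\pi^*H_*$, and for which $\Tot$ is right
Quillen; see \cite{Bo03} and \cite[\S\S2.2, 6.1]{BRS}. Let $\D$ be the underlying
$\infty$-category and $\Sp$ the $\infty$-category of spaces. All limits, colimits
and fibers in $\D$ and $\Sp$ are meant in the homotopical sense. We have an
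adjunction
\[ c\colon\Sp\rightleftarrows\D\colon\Tot . \]
The constant functor $c$ inverts exactly the homology equivalences. Hence $\Tot$
takes values in spaces that are \emph{local} for $H_*$ in the sense of
\cite{Bo75}.

An \emph{$\infty$-stage} for $C$ is an object $X\in\D$ with $\pi^0H_*X\cong C$
and $\pi^sH_*X=0$ for $s>0$. For example, $cE$ is an $\infty$-stage for $H_*E$.
The space $\M_\infty(C)$ is the $\infty$-groupoid of $\infty$-stages for $C$, and
$\MT(C)$ is the $\infty$-groupoid of local realizations of $C$
\cite[\S7.2, Appendix C]{BRS}.

Write $C[n]$ for the $n$-fold shift of $C$. For $D$ under $C$ and a coabelian
$C$-comodule $M$, the pointed space $\TAQ^q_C(D;M)$ has $\pi_i=\AQ^{q-i}_C(D;M)$.
The following results of \cite{BRS} hold for arbitrary $C$.

\begin{itemize}
\item[(R1)] \cite[\S7.2]{BRS} We have $\M_\infty(C)\simeq\holim_n\M_n(C)$. In
particular, $\M_\infty(C)$ is essentially small.
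\item[(R2)] \cite[\S\S6.4, 7.1]{BRS} Let $X$ be an $\infty$-stage for $C$, and
$X\langle n\rangle$ its derived $(n+1)$-skeleton. Then $X\langle0\rangle$ is an
object of type $L(C,0)$. For $n\ge1$, the object $X\langle n\rangle$ is the
pushout of a diagram
\[ L(C,0)\leftarrow L_C(C[n],n+1)\to X\langle n-1\rangle \]
of maps inducing isomorphisms on $\pi^0H_*$, the left one being the structure
map.
\item[(R3)] \cite[\S6.3]{BRS} Let $V$ be an $\infty$-stage for $D$. Then
$\Map(L(C,0),V)$ is the discrete set $\Hom(C,D)$. The part of $\Map(L_C(M,q),V)$
lying over $s\colon C\to D$ is $\TAQ^q_C(D;M)$, and its base point is the map
that factors through $L(C,0)$. These identifications are natural in $V$.
\end{itemize}

\subsection{Spaces of sections}\label{sections}

Let $X$ be an $\infty$-stage, identify $\pi^0H_*X$ with $C$, and let
$\epsilon\colon cE\to X$ induce $e\colon H_*E\to C$. For a section $s$ of $e$,
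put
\[ \overline{\TAQ}{}^{\,q}(s;M)=\mathrm{fib}\bigl(\TAQ^q_C(H_*E;M)\to\TAQ^q_C(C;M)\bigr). \]
The map is split by $s$. So the $i$-th homotopy group of this fiber is the kernel
of $e_*$ on $\AQ^{q-i}_C(H_*E;M)$.

\begin{proposition}\label{prop:sections}
The space of sections of $\epsilon$ is $\coprod_s\holim_n\Gamma_n(s)$, where $s$
runs through the sections of $e$, the space $\Gamma_0(s)$ is contractible, and
$\Gamma_n(s)$ is the fiber of a map
$\Gamma_{n-1}(s)\to\overline{\TAQ}{}^{\,n+1}(s;C[n])$.
\end{proposition}

\begin{proof}
Since $\pi^*H_*$ commutes with sequential colimits, $X=\colim X\langle n\rangle$.
So the space of sections is the limit of the spaces
$\Gamma_n=\Map_{/X}(X\langle n\rangle,cE)$. By (R3), $\Gamma_0$ is the set of
sections of $e$. Let $\Gamma_n(s)$ be the part of $\Gamma_n$ over $s$.

Apply $\Map_{/X}(-,cE)$ to the pushout in (R2) and take the parts over $s$. The
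corner $L(C,0)$ gives a point. The map $L_C(C[n],n+1)\to X$ factors through
$L(C,0)$, so it is the base point of $\TAQ_C^{n+1}(C;C[n])$. By (R3), the corner
$L_C(C[n],n+1)$ therefore gives $\overline{\TAQ}{}^{\,n+1}(s;C[n])$.
\end{proof}

\subsection{The $\infty$-stage of a tower}\label{fromtowers}

\begin{lemma}\label{lem:tower}
Let $\{Y_r\}_{r\ge1}$ be a tower of spaces with homology of finite type. Suppose
that $A=\colim H^*Y_r$ is finite-dimensional, and let $C$ be its dual. Then
$\M_\infty(C)\neq\emptyset$.
\end{lemma}

\begin{proof}
The map $C\to\{H_*Y_r\}$ is a pro-isomorphism in each degree. For a simplicial
vector space $V$ we have naturally $H_*V=G(\pi_*V)$, where $G$ is the cofree
unstable coalgebra functor \cite[\S4.2]{BRS}. Since $G(M)_{\le d}$ depends only
on $M_{\le d}$, the functor $G$ preserves degreewise pro-isomorphisms.

Let $V_r^\bullet$ be the resolution of $Y_r$ by the free simplicial vector space
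monad. Then $\pi_*V^0_r=H_*Y_r$ and $\pi_*V^{s+1}_r=G(\pi_*V^s_r)$. By induction,
each tower $\{\pi_dV^s_r\}_r$ is pro-constant. Put $X^s=\holim_rV^s_r$. This is a
simplicial vector space, and $\pi_*X^s\to\{\pi_*V_r^s\}$ is a degreewise
pro-isomorphism. Hence so is $H_*X^s\to\{H_*V^s_r\}$. It follows that
$\pi^sH_*X^\bullet=\lim_r\pi^sH_*V^\bullet_r$, which is $C$ for $s=0$ and zero
otherwise.
\end{proof}

\section{The transfinite tower of moduli spaces}\label{sec:tower}

We define the new stages in Subsection~\ref{stages}. Subsection~\ref{factor}
shows that a sufficiently long stage produces a realization. The convergence of
the tower is deduced in Subsection~\ref{conv}.

\subsection{Potential $\alpha$-stages}\label{stages}

A \emph{chain of length $\alpha$} is a diagram in $\D$
\[ \xi\colon\quad X\leftarrow cE_0\leftarrow X_0\leftarrow cE_1\leftarrow X_1
   \leftarrow\cdots\leftarrow cE_\beta\leftarrow X_\beta\leftarrow\cdots
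   \qquad(\beta<\alpha), \]
together with a lift of the subdiagram $(cE_\beta)$ to a diagram of spaces
$(E_\beta)$. Formally, it is an object of
\[ \Fun\bigl((1+2\cdot\alpha)^{\rm op},\D\bigr)
   \times_{\Fun(\alpha^{\rm op},\D)}\Fun(\alpha^{\rm op},\Sp). \]
We write $\xi|\beta$ for its initial segment of length $\beta$.

To \emph{append} a space $Y$ to $\xi$ is to give a cone with vertex $Y$ over
$(E_\beta)$, and an extension of its image under $c$ to a cone over all of $\xi$.
By adjunction, this is the same as a map from $Y$ to
\[ E(\xi)=\lim_\beta E_\beta\times_{\lim_\beta\Tot cE_\beta}\lim\Tot\xi . \]
Thus the appended spaces form the $\infty$-category $\Sp_{/E(\xi)}$. By
cofinality,
\begin{equation}\label{eq:E}
E(\xi)=\begin{cases}
\Tot X&\text{if }\alpha=0,\\
E_\beta\times_{\Tot cE_\beta}\Tot X_\beta&\text{if }\alpha=\beta+1,\\
\lim_{\beta<\alpha}E_\beta&\text{if $\alpha$ is a limit ordinal.}
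\end{cases}
\end{equation}
There is a canonical map $\epsilon_\xi\colon cE(\xi)\to X$.

\begin{definition}
A chain $\xi$ of length $\alpha$ is a \emph{potential $(\omega+\alpha)$-stage for
$C$}, or briefly a \emph{stage of length $\alpha$}, if $X$ is an $\infty$-stage
for $C$ and the maps $X_\beta\to X$ and $E_\beta\to E(\xi|\beta)$ are
equivalences for all $\beta<\alpha$. The $\infty$-groupoid of these is denoted by
$\M_{\omega+\alpha}(C)$. A stage $\xi$ is \emph{convergent} if $\epsilon_\xi$ is
an equivalence.
\end{definition}

We have $\M_\omega(C)=\M_\infty(C)$. The nerve of a limit ordinal is the union of
the nerves of its initial segments. Together with (R1), this gives
$\M_\lambda(C)=\lim_{\alpha<\lambda}\M_\alpha(C)$ for every limit ordinal
$\lambda$. By \eqref{eq:E} and induction, $E(\xi)$ is local for every stage
$\xi$.

\begin{theorem}\label{layers}
For $\alpha\ge\omega$, the fiber of $\M_{\alpha+1}(C)\to\M_\alpha(C)$ over $\xi$
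is the space of sections of $\epsilon_\xi$. It is equivalent to
$\coprod_s\holim_n\Gamma_n(s)$, where $s$ runs through the sections of
$H_*E(\xi)\to C$, the space $\Gamma_0(s)$ is contractible, and there are fiber
sequences
\[ \Gamma_n(s)\to\Gamma_{n-1}(s)\to\overline{\TAQ}{}^{\,n+1}(s;C[n]),\qquad n\geq 1. \]
\end{theorem}

\begin{proof}
To prolong $\xi$, one first appends a terminal object of $\Sp_{/E(\xi)}$. This is
a contractible choice. One then chooses $X'\to cE(\xi)$ such that $X'\to X$ is an
equivalence, which amounts to a section of $\epsilon_\xi$. Now apply
Proposition~\ref{prop:sections}.
\end{proof}

In particular, all the spaces $\M_\alpha(C)$ are essentially small.

Let $\mathcal R_\alpha$ be the $\infty$-groupoid of pairs $(\xi,Y)$, where $\xi$
is a stage of length $\alpha$ and $Y$ is an appended local space such that
$cY\to X$ is an equivalence.

\begin{proposition}\label{prop:R}
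The map $\mathcal R_\alpha\to\MT(C)$, $(\xi,Y)\mapsto Y$, is an equivalence for
every $\alpha$.
\end{proposition}

\begin{proof}
This is clear for $\alpha=0$, and
$\mathcal R_\lambda=\lim_{\alpha<\lambda}\mathcal R_\alpha$ for limit ordinals
$\lambda$. A point in the fiber of $\mathcal R_{\alpha+1}\to\mathcal R_\alpha$
over $(\xi,Y)$ consists of two choices. The first is a morphism from $Y$ to a
terminal object $E_\alpha$ of $\Sp_{/E(\xi)}$. The second is a factorization
$cY\to X_\alpha\to cE_\alpha$ whose first map is an equivalence. Both choices are
contractible.
\end{proof}

We obtain compatible maps $\MT(C)\simeq\mathcal R_\alpha\to\M_{\omega+\alpha}(C)$.
The image of $Y$ will be called the \emph{stage of $Y$} of length $\alpha$. The
fiber over $\xi$ is the $\infty$-groupoid of local spaces $Y\to E(\xi)$ for which
$H_*Y\to C$ is an isomorphism.

\begin{lemma}\label{lem:convergent}
Let $\xi$ be a convergent stage of length $\alpha$. Then the fiber of
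$\MT(C)\to\M_{\omega+\alpha}(C)$ over $\xi$ is contractible, and every stage that
prolongs $\xi$ is convergent.
\end{lemma}

\begin{proof}
A point of the fiber is a homology equivalence $Y\to E(\xi)$ between local
spaces, that is, a terminal object of $\Sp_{/E(\xi)}$. This proves the first
claim. If $cE_\beta\to X$ is an equivalence, then so is $X_\beta\to cE_\beta$,
and hence so is $E_{\beta+1}\to E_\beta$ by \eqref{eq:E}. The second claim
follows by transfinite induction.
\end{proof}

\subsection{A factorization lemma}\label{factor}

In any stage we identify $\pi^0H_*X$ with $C$, and get compatible maps
$e\colon H_*E_\beta\to C$. The sequence
$cE_{\beta+1}\to X_\beta\to cE_\beta\to X$ shows:
\begin{equation}\label{eq:kill}
\text{$e$ is onto, and the kernel of $e$ on $H_*E_{\beta+1}$ maps to zero in $H_*E_\beta$.}
\end{equation}

\begin{lemma}\label{lem:factor}
Let $\xi$ be a stage, $E$ a Kan complex representing $E_\beta$, and
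$\theta\ge|C|$ an infinite cardinal. Let $\nu\geq 2^\theta+|E|^\theta$ be a
cardinal, and suppose that $\gamma=\beta+\nu^+$ is less than the length of $\xi$.
Let $L_0\to E_\gamma$ be a map from a simplicial set with at most $\theta$
simplices. Then the composite $L_0\to E_\beta$ factors as $L_0\to Y'\to E_\beta$
with $H_*Y'\to C$ an isomorphism.
\end{lemma}

\begin{proof}
Call $g\colon L\to E$ \emph{persistent} if $|L|\le\theta$ and $g$ lifts up to
homotopy to $E_{\beta+\delta}$ for every $\delta<\nu^+$. The given map $L_0\to E$
is persistent. Call an extension $g'\colon L'\to E$ of $g$ \emph{good} if
$|L'|\le\theta$, the map $H_*L'\to C$ is onto, and the kernel of $H_*L\to C$ maps
to zero in $H_*L'$.

We claim that a persistent map $g$ has a persistent good extension. Fix
$\delta<\nu^+$. Lift $g$ to $E_{\beta+\delta+1}$ and let
$h\colon L\to E_{\beta+\delta}$ be the composite. By \eqref{eq:kill}, $h_*$ kills
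the kernel of $H_*L\to C$. Replace $h$ by an inclusion. Adjoin to $L$ the
supports of chains which bound the classes in that kernel, and of cycles which
map onto $C$. By homotopy extension, this gives a good extension of $g$ that
lifts to $E_{\beta+\delta}$.

There are at most $\nu$ good extensions of $g$ up to isomorphism. Since $\nu^+$
is regular, one of them occurs for cofinally many $\delta$. This one is
persistent, which proves the claim.

Starting from $L_0$, choose successive persistent good extensions
$L_0\subset L_1\subset\cdots$, and let $Y'$ be their union.
\end{proof}

The next statement is the analogue for our tower of the convergence theorem of
Dror and Dwyer \cite{DD}.

\begin{proposition}\label{prop:DD}
Let $Y$ be a local realization of $C$. All sufficiently long stages of $Y$ are
convergent.
\end{proposition}

\begin{proof}
The stages of $Y$ provide maps $Y\to E_\beta$ for all ordinals $\beta$. Take an
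infinite $\theta\geq|Y|+|C|$. Put $\beta_0=0$ and
$\beta_{i+1}=\beta_i+\nu_i^+$, with $\nu_i$ as in Lemma~\ref{lem:factor} for
$E_{\beta_i}$. For $\mu=\sup\beta_i$ we have $E_\mu=\lim_iE_{\beta_i}$. By
Lemma~\ref{lem:convergent}, it suffices to show that $Y\to E_\mu$ is an
equivalence.

Its fiber over a point $z$ is $\lim F_i$, where $F_i$ is the fiber of
$Y\to E_{\beta_i}$ over the image of $z$. Consider a map $S^{d-1}\to F_{i+1}$
with $d\ge0$, where $S^{-1}=\emptyset$. It determines a map
$Y\cup D^d\to E_{\beta_{i+1}}$. By Lemma~\ref{lem:factor} we get
\[ Y\to Y\cup D^d\to Y'\to E_{\beta_i} \]
with $Y\to Y'$ a homology equivalence. Both $Y$ and $E_{\beta_i}$ are local, so
$Y\to Y'$ has a retraction over $E_{\beta_i}$. Hence $S^{d-1}\to F_i$ extends
over $D^d$.

Thus the $F_i$ are non-empty, and each map $F_{i+1}\to F_i$ is constant on
$\pi_0$ and trivial on all homotopy groups. By the Milnor sequence, $\lim F_i$ is
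contractible.
\end{proof}

\subsection{Convergence of the tower}\label{conv}

\begin{theorem}\label{main}
Let $C$ be any unstable coalgebra. There is an ordinal $\kappa$ such that
$\MT(C)\to\M_\alpha(C)$ is a weak equivalence for all $\alpha\ge\kappa$.
\end{theorem}

\begin{proof}
Put $\theta=|C|+\aleph_0$. Every realization contains a subcomplex with at most
$\theta$ simplices and the same homology: start with cycles representing all
classes, and adjoin bounding chains countably many times. So $\pi_0\MT(C)$ is a
set. By Proposition~\ref{prop:DD}, there is one ordinal $\mu$ such that the stage
of length $\mu$ of every local realization is convergent.

Since $\M_{\omega+\mu}(C)$ is essentially small, one cardinal $\nu$ satisfies the
inequality of Lemma~\ref{lem:factor} for $\beta=\mu$ and all stages. Let $\xi$ be
any stage of length greater than $\mu+\nu^+$. The lemma with $L_0=\emptyset$
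gives $Y'\to E_\mu$ with $H_*Y'\cong C$. As $E_\mu\simeq E(\xi|\mu)$ is local, we
may replace $Y'$ by its localization $Y$. Then $(\xi|\mu,Y)\in\mathcal R_\mu$, so
$\xi|\mu$ is the stage of $Y$ and is convergent. By Lemma~\ref{lem:convergent},
$\xi$ is convergent and the fiber over it is contractible.
\end{proof}

\begin{remark}
If the homology spectral sequence of an $\infty$-stage $X$ converges strongly,
then $X$ is a convergent stage of length $0$. So under the hypothesis of
\cite{BRS}, Lemma~\ref{lem:convergent} gives $\kappa=\omega$, which is their
theorem. We have not tried to find the least possible $\kappa$ in general.
\end{remark}

\begin{corollary}\label{countable}
An unstable coalgebra $C$ of at most countable dimension is realizable if and
only if $\M_\alpha(C)\neq\emptyset$ for every countable ordinal $\alpha$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency we adapt the proof of
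Lemma~\ref{lem:factor}. Consider pairs consisting of a finite simplicial set $L$
and a coalgebra map $\varphi\colon H_*L\to C$. Call a pair persistent if, for
every countable $\delta$, it is induced by a map $L\to E_\delta$ for some stage
and some identification $\pi^0H_*X\cong C$. By hypothesis the empty pair is
persistent.

Let $(L,\varphi)$ be persistent and $v\in C$. By \eqref{eq:kill}, for each
countable $\delta$ there is a finite extension $(L',\varphi')$, induced by a map
to some $E_\delta$, which kills $\ker\varphi$ and has $v$ in the image of
$\varphi'$. There are only countably many finite extensions, so one of these is
persistent. Let $v$ run through $C$, with repetitions, and take the union.
\end{proof}

\section{Lifting loci}\label{sec:loci}

This section attaches formal subschemes of a torus to cohomology classes.
Subsection~\ref{local} shows how the cohomology algebra constrains them. In
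Subsection~\ref{alg} we prove a further constraint, which comes from the fact
that a cycle in a space has finite support. From now on $\beta$ denotes the
Bockstein.

\subsection{Formal local systems}\label{local}

Let $W$ be one of $\R$, $\F_p$, $\Z_p$, with residue field $k$. Put $\E=\Q$ in
the first case and $\E=\Z_p$ in the other two. Let $S=W[[t_1,\dots,t_n]]$, with
maximal ideal $\m$, and let $T_W=\operatorname{Spf}S$. Its points are taken in
complete Noetherian local $W$-algebras $R$ with residue field $k$, so a point is
an $n$-tuple of elements of the maximal ideal of $R$. The group law of $T_W$ is
\[ (x*y)_i=x_i+y_i+x_iy_i . \]
Relations such as $Z*Z'\subset Z''$ between closed subschemes are meant on
points. For $q\in\E^n$ put $(1+x)^q=\prod_i(1+x_i)^{q_i}$.

Let $Y$ be a connected space with $A=H^*(Y;k)$ finite-dimensional, represented by
a simplicial set with one vertex. Let $\rho\colon\pi_1Y\to\E^n$ be a
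homomorphism, and let $u_1,\dots,u_n\in A^1$ be the classes of its coordinates. A
point $x\in T_W(R)$ defines a local system $R_x$ of rank one with monodromy
$(1+x)^{\rho(g)}$. We say that $a\in A$ \emph{lifts at $x$} if it lies in the
image of $H^*(Y;R_x)\to A$. The cup product shows:
\begin{equation}\label{eq:product}
\text{if $a$ lifts at $x$ and $b$ lifts at $y$, then $ab$ lifts at $x*y$.}
\end{equation}
Modulo $\m^2$, the monodromy of $S_t$ is $1+\sum t_iu_i$. So the connecting map
of $\m/\m^2\to(S/\m^2)_t\to k$ is
\begin{equation}\label{eq:delta}
\delta a=p\otimes\beta a+\sum_it_i\otimes u_ia\ \in\ \m/\m^2\otimes A,
\end{equation}
where the first term is present only for $W=\Z_p$.

\begin{lemma}[cf.\ \cite{PS}]\label{lem:minimal}
There is a complex $(P^*,d)$ of finite free $S$-modules with $P^*/\m P^*=A$ and
$d\equiv\delta$ modulo $\m^2$, such that $H^*(Y;R_x)=H^*(P^*\otimes_{S,x}R)$
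naturally in $(R,x)$.
\end{lemma}

\begin{proof}
Let $C_*$ be the $\m$-adic completion of the twisted chain complex of $Y$ over
$S$, so that $C^*(Y;R_x)=\Hom_S(C_*,R)$. Split $C_*/\m C_*$ as
$H\oplus U\oplus\partial U$, where $\partial$ vanishes on $H$ and is injective on
$U$. Lift bases of $H$ and $U$ to $C_*$. These lifts, together with the
boundaries of the lifts from $U$, reduce to a basis modulo $\m$. Hence they form
a topological basis of $C_*$. The closed span of the lifts from $U$ and their
boundaries is a contractible subcomplex and a summand in each degree. So $C_*$ is
homotopy equivalent to the quotient, which is finite free. Let $P^*$ be the dual
of this quotient. Its differential vanishes modulo $\m$, and so equals the
connecting map modulo $\m^2$.
\end{proof}

\subsection{An algebraicity criterion}\label{alg}

Now suppose that $W=k$ is a field. Let $\Lambda\subset S$ be the $k$-span of the
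series $(1+t)^q$ with $q\in\E^n$. It is a subring.

\begin{definition}
A smooth hypersurface $\{\phi=0\}$ in $T_k$, where $\phi\in\m\setminus\m^2$, is
\emph{algebraic} if $\phi$ divides a non-zero element of $\Lambda$.
\end{definition}

This property is invariant under the action of $GL_n(\E)$ on $T_k$. Note that the
following proposition does not require $Y$ to have finite skeleta.

\begin{proposition}\label{algebraic}
Let $\phi,\psi\in\m\setminus\m^2$ and let $a,b\in A$ be homogeneous. Suppose that
$a$ lifts at $t\in T_k(S/\phi)$, that $b$ lifts at $t\in T_k(S/\psi)$, and that
$u_iab\ne0$ for some $i$. Then $\{\phi=0\}$ is algebraic.
\end{proposition}

\begin{proof}
Let $\bar t$ be the inverse of $t$ in $T_k(S)$ and put $\bar\psi=\psi(\bar t)$.
The hypotheses give cochains $\tilde a\in C^*(Y;S_t)$ and
$\tilde b\in C^*(Y;S_{\bar t})$ which represent $a$ and $b$ modulo $\m$ and
satisfy
\[ d\tilde a=\phi\,v,\qquad d\tilde b=\bar\psi\,w . \]
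The cochain $v$ is a cocycle. Let $v_0\in A$ be its class modulo $\m$. By
\eqref{eq:delta}, every $u_ia$ is a multiple of $v_0$, so $v_0b\neq0$. Products
of cochains with values in $S_t$ and $S_{\bar t}$ are untwisted. Hence there is
an ordinary cycle $z\in C_*(Y;k)$ for which
\[ g=\langle v\cup\tilde b,z\rangle \]
is a unit of $S$. The equation $\langle d(\tilde a\cup\tilde b),z\rangle=0$ gives
$\phi g\in(\bar\psi)$, and therefore $(\phi)=(\bar\psi)$.

Suppose that $\Lambda\cap(\phi)=0$. Then the discrete valuation ring
$R=S_{(\phi)}$ contains the fraction field of $\Lambda$. Let $L\subset Y$ be a
finite subcomplex containing $z$. The complex $C^*(L;S_t)\otimes_SR$ is obtained
by extension of scalars from this field, so its cohomology is free over $R$. The
class of $v$ is killed by $\phi$. Thus $v|_L=d\eta$ for a cochain $\eta$ with
values in $R$, and
\[ g=\langle d\eta\cup\tilde b,z\rangle
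    =\pm\bar\psi\,\langle\eta\cup w,z\rangle\in\phi R . \]
This is impossible, since $g$ is a unit.
\end{proof}

\section{Non-realizable coalgebras}\label{sec:examples}

The rational example is treated in Subsection~\ref{ratex}. The other subsections
concern positive characteristic. There we first force degree one classes to lift
to $\Z_p$, and then build a coalgebra which forces a lifting locus to be both
algebraic and non-algebraic.

\subsection{The rational case}\label{ratex}

\begin{theorem}\label{rational}
The subalgebra $A=\Q\oplus\widetilde H^*(S^1\times\mathbb{CP}^2;\Q(\sqrt2))$ of
$H^*(S^1\times\mathbb{CP}^2;\Q(\sqrt2))$ is not the rational cohomology ring of
any space. Its dual $C$ satisfies $\M_\infty(C)\neq\emptyset$.
\end{theorem}

\begin{proof}
The minimal model of $(A,0)$ is countable, so it is an increasing union of
finitely generated minimal Sullivan algebras. Each of these has the same
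cohomology as its spatial realization \cite[Theorem 10.1]{BG}.
Lemma~\ref{lem:tower} gives $\M_\infty(C)\neq\emptyset$.

Suppose that $H^*(Y;\Q)=A$. Let $u$ generate $H^1(S^1;\Z)$. The basis
$u_1=u$, $u_2=\sqrt2\,u$ of $A^1$ defines $\rho\colon\pi_1Y\to\Q^2$. We apply
Section~\ref{sec:loci} with $W=\R$. Since $\Q(\sqrt2)\otimes\R=\R\times\R$, the
algebra $H^*(Y;\R)$ is the cohomology of a wedge of two copies of
$S^1\times\mathbb{CP}^2$. Denote its generators by $u_\pm$ in degree $1$ and
$a_\pm$ in degree $2$. Then
\[ t_1u_1+t_2u_2=(t_1+\sqrt2\,t_2)u_++(t_1-\sqrt2\,t_2)u_- . \]
So for $j=1,2$, the differential $P^{2j}\to P^{2j+1}$ of Lemma~\ref{lem:minimal}
is congruent modulo $\m^2$ to the diagonal matrix with entries
$t_1\pm\sqrt2\,t_2$, in the bases $a_\pm^j$ and $u_\pm a_\pm^j$.

This matrix can be diagonalized by changes of basis congruent to the identity
modulo $\m$. Indeed, suppose that its off-diagonal entries lie in $\m^e$ with
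$e\geq2$. The diagonal entries generate $\m$, so each off-diagonal entry is a
combination of them with coefficients in $\m^{e-1}$. The corresponding row and
column operations move the off-diagonal entries into $\m^{e+1}$, and the process
converges. We obtain series $\phi_j\equiv t_1+\sqrt2\,t_2$ modulo $\m^2$ such
that $a_+^j$ lifts at $x$ if and only if $\phi_j(x)=0$.

Put $Z_j=\{\phi_j=0\}$. By \eqref{eq:product}, $Z_1*Z_1\subset Z_2$. In
particular $Z_1\subset Z_2$, and so these two smooth curves coincide. In the
coordinates $\log(1+t_i)$, the curve $Z_1$ is therefore the graph of an additive
power series, which must be linear. So $Z_1$ is parametrized by
\[ 1+t_1=e^{-\sqrt2\,s},\qquad 1+t_2=e^s . \]
The series $(1+t)^q$ with $q\in\Q^2$ restricts to $e^{(q_2-\sqrt2q_1)s}$. These
exponents are pairwise distinct, so the restrictions are linearly independent
over $\R$. Hence $Z_1$ is not algebraic. But $u_1a_+a_+=u_+a_+^2\ne0$, so $Z_1$
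is algebraic by Proposition~\ref{algebraic}. This is a contradiction.
\end{proof}

\begin{remark}\label{zhou}
Theorem 1.1 of \cite{Zh}, in the version cited, states that a minimal Sullivan
algebra with cohomology of finite type is a model of its spatial realization.
This would contradict Theorem~\ref{rational}. Its proof identifies the chains on
an inverse limit of simplicial sets with the inverse limit of the chains, which
is not valid in general. The statement is also incompatible with \cite{IM} and
\cite{Go}.
\end{remark}

\subsection{Forcing $p$-adic characters}

From now on $\F=\F_p$. Let $\T=(S^1)^n$, with standard classes
$u_1,\dots,u_n\in H^1\T$.

\begin{proposition}\label{characters}
There is a finite connected complex $N\supset\T$ with
$H^{\le2}N\cong H^{\le2}\T$ and the following property. Let $Y$ be a space and
$H^*Y\to H^*N$ a map of unstable algebras which is bijective in degrees
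$\le\dim N$. Then each $u_i\in H^1Y$ lifts to a homomorphism $\pi_1Y\to\Z_p$.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the ring of integers of a quadratic field in which $p$ is
inert. Put $K=\mathcal O/p$, and choose $\zeta\in\mathcal O$ whose residue is not
in $\F_p$. For even integers $m\geq 4$ and $m'>2m$, attach two cells to
$S^m\vee S^m\vee S^{m'}\vee S^{m'}$ along sums of Whitehead products, so as to
obtain a complex with integral cohomology ring
\[ \Z\oplus\mathcal Oa\oplus\mathcal Ob\oplus\mathcal Oab,\qquad |a|=m,\ |b|=m'. \]
By bilinearity of Whitehead products, it has a pointed self-map which is the
identity on $\mathcal Ob$ and multiplication by $1+p\zeta$ on $\mathcal Oa$ and
$\mathcal Oab$. Form its mapping torus over the $i$-th circle of $\T$, and let
$N_i$ be the product of this with the other circles. Let $N$ be the union of the
$N_i$ along $\T$. Choose the degrees so that $0$ and all the numbers $m_i$,
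$m_i'$, $m_i+m_i'$ differ pairwise by more than $n+2$.

Then $H^*(N;K)$ is free over $H^*(\T;K)$. A basis consists of $1$ and, for each
$i$, of six classes $a_\pm$, $b_\pm$, $a_+b_+$, $a_-b_-$. They satisfy
\[ a_+b_-=a_-b_+=0,\qquad \beta a_+=\pm\zeta u_ia_+ . \]

Fix $i$ and put $\mathcal O_r=\mathcal O/p^r$. By induction on $r$, we construct
compatible characters $\chi,\chi'\colon\pi_1Y\to1+p\mathcal O_r$ and classes
\[ \tilde a\in H^m(Y;\mathcal O_r(\chi)),\qquad
   \tilde b\in H^{m'}(Y;\mathcal O_r(\chi')) \]
which lift $a_+$ and $b_-$ and satisfy $\tilde a\tilde b=0$. For $r=1$ there is
nothing to do.

For the inductive step, lift the cocycle $\chi$ to a $1$-cochain with values in
$1+p\mathcal O_{r+1}$. The associated twisted coboundary operator $\tilde d$
satisfies $\tilde d^2=p^r\,o\cup-$, where $[o]\in H^2(Y;K)$ is the obstruction to
lifting the character $\chi$. Applying $\tilde d$ to a cochain lifting $\tilde a$
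gives a multiple of $p^r$. Applying it again shows that $[o]a_+=0$.
Multiplication by $a_+$ is injective on $H^2$, so $\chi$ lifts. So does $\chi'$,
by the same argument. Choose lifts, taking the trivial ones if $r=1$.

Let $\partial$ denote the resulting connecting maps, and write
\[ \partial\tilde a=va_++v'a_-,\qquad\partial\tilde b=wb_-+w'b_+,
   \qquad v,v',w,w'\in H^1(Y;K). \]
The Leibniz rule gives $0=\partial(\tilde a\tilde b)=v'a_-b_-+w'a_+b_+$, so
$v'=w'=0$. Multiply the lifted characters by $1-p^rv$ and $1-p^rw$. Then
$\partial\tilde a=\partial\tilde b=0$, so both classes lift. The product of the
lifts has the form $p^r(c_+a_+b_++c_-a_-b_-)$. Subtract $p^rc_-a_-$ from the
first lift and $p^rc_+b_+$ from the second. This makes the product zero and
completes the induction.

In the limit we get $\chi\colon\pi_1Y\to U=1+p(\mathcal O\otimes\Z_p)$. At the
first step $\partial=\beta$, so $\chi\equiv1\mp p\zeta u_i$ modulo $p^2$. The
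homomorphism $U\to K/\F_p\cong\F_p$, $1+px\mapsto x$, kills the torsion of $U$,
which is contained in $\{\pm1\}$. Since $U$ modulo torsion is a free
$\Z_p$-module, this homomorphism lifts to $U\to\Z_p$. The composite with $\chi$
lifts a non-zero multiple of $u_i$.
\end{proof}

\subsection{The coalgebra of a configuration}

Write $T=T_{\F_p}$. A \emph{configuration} is a finite family $\{Z_j\}$ of smooth
closed formal subschemes of $T$. A \emph{deformation} of it is a configuration
$\{Z_j'\}$ with the same tangent spaces such that $Z_i*Z_j\subset Z_l$ implies
$Z'_i*Z'_j\subset Z'_l$. By Proposition~\ref{config}, for a suitable $n$ there is
a configuration containing a hypersurface $Z_+=\{\phi=0\}$ such that $Z'_+$ is
non-algebraic in every deformation. We fix it, and we fix $N$ as in
Proposition~\ref{characters}.

\begin{construction}[Indices and degrees]
We enlarge the family and record a list of triples of indices.
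\begin{enumerate}
\item Add an index $-$, where $Z_-$ is the image of $Z_+$ under inversion.
\item For each relation $Z_i*Z_j\subset Z_l$ of the original family, add new
indices $i',j',o,o'$. Put $Z_{i'}=Z_i$ and $Z_{j'}=Z_j$, and let $Z_o$ and
$Z_{o'}$ be the origin. Record the triples $(i,o,i')$, $(j,o',j')$ and
$(i',j',l)$.
\item Call all indices so far \emph{ordinary}. For each ordinary $j$, add two
\emph{free} indices $j_1,j_2$ with $Z_{j_1}=Z_{j_2}=T$, and record $(j,j_1,j_2)$.
\item For each recorded triple $\tau=(i,j,l)$, add indices $\tau$ and $o_\tau$.
Put $Z_\tau=Z_l$ and let $Z_{o_\tau}$ be the origin.
\end{enumerate}
Each recorded triple $(i,j,l)$ has distinct entries, has $i$ ordinary, and
satisfies $Z_i*Z_j\subset Z_l$. The pairs $\{i,j\}$ differ from each other and
from $\{+,-\}$.

Choose integers $m_j$ for the ordinary and free indices, and put
\[ m_\tau=m_i+m_j,\qquad m_{o_\tau}=m_i+m_j-m_l,\qquad m_\star=m_++m_- . \]
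All these degrees are distinct linear forms in the $m_j$, with positive sum of
coefficients. So we can arrange that they exceed $\dim N+5$ and differ pairwise
by at least $3$.
\end{construction}

Put $Q_r=(\Z/p^r)^n$, $\Omega_1=\lim_r\Z[Q_r]$ and
$\Omega_2=\lim_r\Z[Q_r\times Q_r]$. We regard $\Omega_1$ as a subring of
$S=\Z_p[[t_1,\dots,t_n]]$, with $1+t_i$ the $i$-th generator. The transition maps
are onto, so
\[ \Omega_1/p=\F_p[[t]],\qquad\Omega_2/p=\F_p[[x,y]], \]
and the diagonal of $Q_r$ induces $f\mapsto f(x*y)$. To each index $j$ we attach
a list $(f_{j,s})_s$ in $\Omega_1$. It is empty if $j$ is free. Otherwise it
consists of $p$ and of lifts of a minimal set of generators of the ideal of
$Z_j$. Each list is part of a regular system of parameters of $S$.

\begin{proposition}\label{prop:A}
There is a finite-dimensional unstable algebra $A$ whose dual $C$ has
$\M_\infty(C)\ne\emptyset$, with the following properties.
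\begin{enumerate}
\item[(a)] There is a map $A\to H^*N$ of unstable algebras which is bijective in
degrees $\le\dim N$.
\item[(b)] For each index $j$, there are bases $a_j$ of $A^{m_j}$ and
$(b_{j,s})_s$ of $A^{m_j+1}$ with $\delta a_j=\sum_sf_{j,s}\otimes b_{j,s}$,
where $\delta$ is given by \eqref{eq:delta} for $W=\Z_p$.
\item[(c)] For each triple $\tau=(i,j,l)$ we have $a_ia_j=\pm a_\tau$ and
$a_la_{o_\tau}=\pm a_\tau$.
\item[(d)] We have $u_ha_+a_-\neq0$ for some $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work with towers $\{V_r\}$ of pointed $Q_r$-spaces and equivariant maps, up to
levelwise weak equivalence of underlying spaces. Let
$\mathbf S^m=\{(Q_r)_+\wedge S^m\}$. By adjunction,
$[\mathbf S^m,V]=\pi_m\holim V_r$. If each $V_r$ is a finite wedge of $m$-spheres
and $m\geq3$, then the groups $\pi_{m+1}V_r$ are finite, so
$[\mathbf S^m,V]=\lim H_m(V_r;\Z)$. In particular,
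\[ [\mathbf S^m,\mathbf S^m]=\Omega_1,\qquad
   [\mathbf S^{m+m'},\mathbf S^m\wedge\mathbf S^{m'}]=\Omega_2 , \]
and precomposition with $f\in\Omega_1$ acts on $\Omega_2$ as multiplication by
$f(x*y)$.

Let $B_j$ and $B_\star$ be the cofibers of
\[ (f_{j,s})_s\colon\bigvee_s\mathbf S^{m_j}\to\mathbf S^{m_j},\qquad
   (t_1,\dots,t_n)\colon\mathbf S^{m_\star}\to\bigvee_{h=1}^n\mathbf S^{m_\star}. \]
An element of $\Omega_2$ defines a map $\mathbf S^{m_i+m_j}\to B_i\wedge B_j$.
This map is null if the element lies in the ideal generated by the $f_{i,s}(x)$
and $f_{j,s}(y)$, because it then factors through the attaching map of the next
layer of cells. If $i$ or $j$ is not free, this ideal contains $p$, and
membership can be tested in $\F_p[[x,y]]$. Hence, for each triple
$\tau=(i,j,l)$, the element $1\in\Omega_2$ extends to maps
\[ B_\tau\to B_i\wedge B_j,\qquad B_\tau\to B_l\wedge B_{o_\tau}. \]

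Let $\bar y$ be the inverse of $y$. The series $\phi(x)-\phi(\bar y)$ vanishes
where $x*y=0$, so there are $\Phi_h\in\Omega_2$ with
\[ \phi(x)-\phi(\bar y)\equiv\sum_h(x*y)_h\,\Phi_h(x,y)\pmod p . \]
The left side lies in the ideal of $Z_+\times Z_-$. So the $\Phi_h$ extend to a
map $B_\star\to B_+\wedge B_-$. Modulo $p$, the constant terms $\Phi_h(0)$ are
the linear coefficients of $\phi$, so they are not all zero.

All these towers and maps can be constructed two dimensions lower, and we take
them to be double suspensions. We may therefore compose their desuspensions with
the natural Whitehead product maps $\Sigma^{-1}(B_i\wedge B_j)\to B_i\vee B_j$,
whose cofibers are $B_i\times B_j$. For each $\tau$ we add the two composites.
Let $F=\{F_r\}$ be the cofiber of the resulting map
\[ \Sigma^{-1}B_\star\vee\bigvee_\tau\Sigma^{-1}B_\tau\longrightarrow\bigvee_jB_j , \]
where $j$ runs through the ordinary indices, the free indices and the $o_\tau$.
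The Borel construction $(F_r)_{hQ_r}$ contains $BQ_r$ as a retract. Using the
canonical map $\T\to BQ_r$, form the homotopy pushout
\[ Y_r=(F_r)_{hQ_r}\cup_\T N,\qquad\text{and put}\qquad A=\colim_rH^*Y_r . \]

The space $F_r$ is built from free $Q_r$-cells. By the choice of degrees, its
reduced cellular chain complex is the direct sum of the two-term complexes of the
$B_j$, for all indices $j$, and of $B_\star$. Their differentials have entries in
$\m$. So $H^*((F_r)_{hQ_r},BQ_r)$ has one basis element for each free cell,
independently of $r$. Since $\colim H^*BQ_r=H^*\T$, the algebra $A$ is the direct
sum of this vector space and $H^*N$. This proves (a), and
$\M_\infty(C)\neq\emptyset$ by Lemma~\ref{lem:tower}.

Equivariant cellular cochains with values in $S/\m^2$ give (b). They also give
bases $c_1,\dots,c_n$ of $A^{m_\star}$ and $z$ of $A^{m_\star+1}$ with
$\delta c_h=t_h\otimes z$. Thus $u_hc_h=z$, and $u_hc_{h'}=0$ for $h\neq h'$.

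To compute $a_ia_j$ for $\tau=(i,j,l)$, let $F'\subset F_r$ be the union of
$\bigvee_jB_j$ and the cone on $\Sigma^{-1}B_\tau$, at level $r$. Restriction to
$F'$ is injective on $A^{m_\tau}$, as there are no cells of dimension
$m_\tau-1$. The collapse onto $B_i\vee B_j$ kills the Whitehead product involving
$B_{o_\tau}$. It therefore extends to a map $F'\to B_i\times B_j$, which induces
the given map $B_\tau\to B_i\wedge B_j$ on quotients. So $a_ia_j=\pm a_\tau$. The
same argument gives $a_la_{o_\tau}=\pm a_\tau$ and
$a_+a_-=\pm\sum_h\Phi_h(0)c_h$. This proves (c) and (d).
\end{proof}

\subsection{The case of positive characteristic}

\begin{theorem}\label{modp}
For every prime $p$ there is a finite-dimensional connected unstable coalgebra
$C$ over $\F_p$ with $\M_\infty(C)\neq\emptyset$ and $\MT(C)=\emptyset$.
\end{theorem}

\begin{proof}
Take $C$ and $A$ from Proposition~\ref{prop:A}, and suppose that $H^*Y=A$. By (a)
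and Proposition~\ref{characters}, the $u_i$ lift to
$\rho\colon\pi_1Y\to\Z_p^n$. Apply Lemma~\ref{lem:minimal} with $W=\Z_p$. By (b),
$P^{m_j}$ has rank one, and its differential has entries
$f'_{j,s}\equiv f_{j,s}$ modulo $\m^2$. Let $Z_j'\subset T_{\Z_p}$ be their
common zero locus. It is regular, and $a_j$ lifts at $x$ if and only if $x$ lies
in $Z'_j$.

If $j$ is free, then $Z'_j=T_{\Z_p}$. If $Z_j$ is the origin of $T$, then so is
$Z'_j$. By (c) and \eqref{eq:product}, each triple $\tau=(i,j,l)$ gives
\begin{equation}\label{eq:incl}
Z'_i*Z'_j\subset Z'_\tau,\qquad Z'_l\cap T\subset Z'_\tau .
\end{equation}

Take first $\tau=(j,j_1,j_2)$. Then $Z'_\tau$ contains $T$ and is defined by one
equation congruent to $p$ modulo $\m^2$. So $Z'_\tau=T$, and the first inclusion
gives $Z'_j\subset T$. Thus, for every ordinary $j$, the locus $Z'_j$ is a smooth
subscheme of $T$ with the same tangent space as $Z_j$.

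For the other triples, $Z'_l\subset Z'_\tau$ is an inclusion of regular
subschemes of the same dimension, hence an equality. So \eqref{eq:incl} gives
$Z'_i*Z'_j\subset Z'_l$. Combining the three triples recorded for each original
relation, we see that the $Z'_j$ form a deformation of the original
configuration. Hence $Z'_+$ is not algebraic.

But $Z'_+$ and $Z'_-$ are smooth hypersurfaces of $T$, and $u_ha_+a_-\ne0$ by
(d). So $Z'_+$ is algebraic by Proposition~\ref{algebraic}. This is a
contradiction.
\end{proof}

\begin{remark}
By Corollary~\ref{countable}, the coalgebras of Theorems~\ref{rational} and
\ref{modp} have $\M_\alpha(C)=\emptyset$ for some countable $\alpha>\omega$. We
have not determined the least such $\alpha$.
\end{remark}

\appendix

\section{A configuration with no algebraic deformation}\label{app}

This appendix constructs the configuration used in Section~\ref{sec:examples}. We
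use two classical facts about one-dimensional formal groups over $\F_p$; see
\cite{La,Ha}. The endomorphisms of the law $*$ are the series
$[\mu](x)=(1+x)^\mu-1$ with $\mu\in\Z_p$. A commutative formal group law whose
$p$-series vanishes is isomorphic to the additive law.

\subsection{A transcendence lemma}

\begin{lemma}\label{transc}
Let $n\geq4$ and $\lambda\in\Z_p\setminus\Q$. The hypersurface
$t_1=t_2\cdot[\lambda](t_3+t_4)$ in $T$ is not algebraic.
\end{lemma}

\begin{proof}
Put $w=1+t_3+t_4$. Suppose that $0\neq P\in\Lambda$ vanishes on the hypersurface.
Write $P=\sum P_{ij}t_1^it_2^j$, where the $P_{ij}\in\Lambda$ involve only
$t_3,\dots,t_n$. Then $\sum_{i+j=d}P_{ij}(w^\lambda-1)^i=0$ for every $d$. Hence
there is a relation
\begin{equation}\label{eq:rel}
\sum_ic_iw^{i\lambda}=0,\qquad c_i\in\Lambda\text{ not all zero.}
\end{equation}

Let $L$ be the fraction field of $\F_p[[t]]$ and $L_0=\F_p(t_1,\dots,t_n)$.
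Taylor expansion $f(t)\mapsto f(t+\varepsilon)$ is a ring homomorphism
$\sigma\colon L\to L[[\varepsilon_1,\dots,\varepsilon_n]]$, and $\sigma f=f$ only
for $f\in\F_p$. Let $H$ be the group of all $h\in L^\times$ with
$\sigma h/h\in L_0[[\varepsilon]]$. It contains $L_0^\times$ and all the series
$(1+t)^qw^\gamma$ with $q\in\Z_p^n$ and $\gamma\in\Z_p$.

Elements of $H$ in distinct cosets of $L_0^\times$ cannot sum to zero. Otherwise,
take a shortest such sum and normalize it to $1+h_2+\dots+h_s=0$. Apply $\sigma$.
The coefficient of each non-constant monomial in $\varepsilon$ is a shorter sum
of the same kind, so all its terms vanish. Thus $\sigma h_2=h_2$ and
$h_2\in\F_p$, which is a contradiction.

Next, if $h=(1+t)^qw^\gamma$ lies in $L_0$, then $\gamma\in\Z$. To see this,
choose integral $q',\gamma'$ congruent to $q,\gamma$ modulo $p^r$. The rational
function $h\cdot(1+t)^{-q'}w^{-\gamma'}$ is a $p^r$-th power in $\F_p[[t]]$.
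Write it as $f/g^{p^r}$ with polynomials $f$ and $g$. Then $f$ is a polynomial in
the $t_i^{p^r}$, so the function is a $p^r$-th power in $L_0$. Hence the order of
$h$ along $w=0$ is congruent to $\gamma$ modulo $p^r$ for every $r$, and so
equals $\gamma$.

Now expand the $c_i$ in \eqref{eq:rel} in terms of the series $(1+t)^q$, and
collect the terms by cosets. The sum over each coset must vanish. Since $\lambda$
is irrational, terms with different $i$ lie in different cosets. So all $c_i$ are
zero, which is a contradiction.
\end{proof}

\subsection{The configuration}

\begin{proposition}\label{config}
For $n$ sufficiently large there is a configuration in $T$ containing a
hypersurface $Z_+$ such that $Z'_+$ is non-algebraic in every deformation.
\end{proposition}

\begin{proof}
By Hensel's lemma there is $\lambda\in\Z_p$ with $\lambda^2-\lambda+p=0$. Put
$\ell=[\lambda]$, and consider the operations
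\[ 0,\qquad x,\qquad x*y,\qquad x+y,\qquad xy,\qquad\ell(x),\qquad x\cdot\ell(y+z). \]
A \emph{graph} is a hypersurface $t_k=f(t_{i_1},\dots,t_{i_r})$, where $f$ is one
of these operations and the indices $k,i_1,\dots,i_r$ are distinct. The
configuration consists of all transversal intersections of graphs. Let $Z_+$ be
the graph $t_1=t_2\cdot\ell(t_3+t_4)$.

Consider a deformation. The origin is a member and is not deformed, so inclusions
between members are preserved. By counting dimensions, transversal intersections
of graphs are preserved as well.

\emph{Step 1: coordinates.} The graph $t_k=0$ is a subgroup. Its deformation is
therefore the graph of a homomorphism, and has the form $(1+t)^{q_k}=1$ with
$q_k$ congruent to the $k$-th unit vector modulo $p$. After applying an element
of $GL_n(\Z_p)$ congruent to the identity, we may assume that the graphs $t_k=0$
are not deformed.

A graph $t_k=f(t_{i_1},\dots,t_{i_r})$ is invariant under translation by the
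subgroup $t_k=t_{i_1}=\dots=t_{i_r}=0$, and hence so is its deformation. The
deformation thus has the form $t_k=f'(t_{i_1},\dots,t_{i_r})$, where $f'$ has the
same linear part as $f$. In particular the subgroup $t_k=t_1$ deforms to
$t_k=[\mu_k](t_1)$ with $\mu_k\equiv1$ modulo $p$. After applying a diagonal
matrix we may assume that $\mu_k=1$. Then no graph $t_k=t_j$ is deformed, since
for $j,k\neq1$ it contains $\{t_k=t_1\}\cap\{t_j=t_1\}$.

\emph{Step 2: identities.} The series $f'$ does not depend on the indices.
Indeed, for disjoint tuples $(k,i_1,\dots,i_r)$ and $(l,j_1,\dots,j_r)$, the
intersection of the first graph with $t_l=t_k$ and all $t_{j_s}=t_{i_s}$ lies in
the second graph, and this inclusion is preserved. For $n\geq12$, any two tuples
are disjoint from a third.

Consider an identity between two terms built from the operations. Assign a
coordinate to each variable and a new coordinate to each occurrence of a subterm.
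The equations that define the new coordinates in turn form a transversal
intersection of graphs. The identity says that this intersection lies in a graph
$t_k=t_j$. So any finite list of identities is inherited by the deformed
operations once $n$ is large enough. We take $n$ large enough for the identities
used in the next step.

\emph{Step 3: rigidity.} The graph of $*$ is a subgroup, so its deformed
operation is a homomorphism. The identities $x*0=x=0*x$ show that it equals $*$.
The identities
\[ \ell(x*y)=\ell(x)*\ell(y),\qquad\ell(\ell(x))*x^{*p}=\ell(x) \]
show that $\ell'=[\lambda']$ with $\lambda'^2-\lambda'+p=0$. This equation has no
real root, so $\lambda'\notin\Q$.

Let $\oplus$ and $\odot$ be the deformed sum and product. They satisfy the axioms
of a commutative non-unital ring of characteristic $p$, and
\[ x*y=x\oplus y\oplus(x\odot y),\qquad x^{\odot p}=x^{*p}=x^p . \]
Choose an invertible series $h$ with $h(x\oplus y)=h(x)+h(y)$. In this coordinate
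$\odot$ becomes a biadditive associative series
$B(X,Y)=\sum b_{ij}X^{p^i}Y^{p^j}$. If $b_{00}$ were zero, then $x^{\odot p}$
would have order greater than $p$. So $b_{00}\neq0$, and
\[ \vartheta(Y)=\partial B/\partial X=\sum_jb_{0j}Y^{p^j} \]
is an invertible additive series. Differentiating $B(B(X,Y),Z)=B(X,B(Y,Z))$ with
respect to $X$ gives $\vartheta(Y)\vartheta(Z)=\vartheta(B(Y,Z))$.

Thus $g=\vartheta\circ h$ carries $\oplus$ and $\odot$ to the usual sum and
product. It follows that $g(x*y)=g(x)*g(y)$, so $g=[\mu]$ with
$\mu\in\Z_p^\times$. In particular $g$ commutes with $\ell'$. The scalar matrix
$\mu\in GL_n(\Z_p)$ therefore carries
$Z'_+=\{t_1=t_2\odot\ell'(t_3\oplus t_4)\}$ to the hypersurface
$t_1=t_2\cdot[\lambda'](t_3+t_4)$. This is not algebraic by Lemma~\ref{transc}.
\end{proof}

\end{document}
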